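\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ER}{Erd\H{o}s--R\'enyi\ }
\newcommand{\Sn}{\operatorname{S}_n}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Uh}{U^{\operatorname{heavy}}}
\newcommand{\Ul}{U^{\operatorname{light}}}

\begin{document}

\title{A short proof of optimal recovery for correlated \ER graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
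\maketitle

\begin{abstract}
Two graphs are sub-sampled with probability $s$ from a common $\mathbf G(n,p)$, and the vertices of one are randomly relabeled. For $p=n^{-\alpha+o(1)}$ and $nps^2=\lambda$, Du bounded the best recoverable fraction of the labels from both sides in terms of the limiting load distribution $\mu_\lambda$. We give a short proof of this theorem for all $\alpha\in(0,1]$ and $\lambda>1$. Both bounds follow from one inequality: the set on which a posterior sample is correct maximizes a weighted edge-vertex function of the true intersection graph, up to an expected error of $6\lambda n/\log n$. The inequality is obtained from three first moment computations and Hall's marriage theorem.
\end{abstract}

\section{Introduction and main results}

Graph matching asks for the hidden correspondence between the vertices of two similar networks. Its standard random model is the \emph{correlated \ER graph model} of \cite{PG11}. Given $p,s\in(0,1]$, draw $G_0\sim\mathbf G(n,p)$ on $[n]=\{1,\dots,n\}$. Form $G_1$ and $G_2^*$ by retaining every edge of $G_0$ with probability $s$, independently for the two graphs and for different edges. Finally, let $G_2=\pi^*(G_2^*)$ for an independent uniform permutation $\pi^*\in\Sn$. An estimator sees only $(G_1,G_2)$, and its quality is measured by its overlap with $\pi^*$, where
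\[
\ov(\pi_1,\pi_2)=\#\{i\in[n]:\pi_1(i)=\pi_2(i)\}\,.
\]

When $p$ is polynomially small and $nps^2=\lambda$ is constant, the best overlap is governed by the limiting distribution $\mu_\lambda$ of the balanced loads in $\mathbf G(n,\lambda/n)$, which we recall in Section~\ref{sec-prelim}. Put $F_\lambda(x)=\mu_\lambda((x,\infty))$. The purpose of this paper is to give a short proof of the following theorem.

\begin{theorem}[Du {\cite[Theorem 1.1]{Du25}}]\label{thm-main}
Let $\alpha\in(0,1]$, $\lambda>1$ and $\varepsilon>0$ be constants, and suppose that $p=n^{-\alpha+o(1)}$ and $nps^2=\lambda$. Then, as $n\to\infty$:
\begin{itemize}
\item[(i)] some estimator $\widetilde\pi=\widetilde\pi(G_1,G_2)$ satisfies
\[
\PP\Big[\ov(\widetilde\pi,\pi^*)\ge\big(F_\lambda(\alpha^{-1}+\varepsilon)-\varepsilon\big)n\Big]\to1\,;
\]
\item[(ii)] every estimator $\widehat\pi=\widehat\pi(G_1,G_2)$ satisfies
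\[
\PP\Big[\ov(\widehat\pi,\pi^*)\ge\big(F_\lambda(\alpha^{-1}-\varepsilon)+\varepsilon\big)n\Big]\to0\,.
\]
\end{itemize}
\end{theorem}

Thus the optimal fraction is $F_\lambda(\alpha^{-1})$ unless $\mu_\lambda$ has an atom at $\alpha^{-1}$. Our proof treats all values of the parameters at once, including $\alpha=1$ and $s=1$. Apart from textbook facts, it quotes only the results that define the objects in the statement: the existence and uniqueness of balanced loads \cite{Haj90}, and their convergence to $\mu_\lambda$ \cite{AS16}. Like \cite{Du25}, we do not determine the optimal fraction at an atom, and our estimator is not efficient.

\subsection{Related works}

\noindent\textbf{Correlated \ER graphs.} Wu, Xu and Yu \cite{WXY22,WXY23} located the thresholds for detection and partial recovery in this regime up to constant factors. Ding and Du \cite{DD23a,DD23b} found the sharp constants in terms of the densest subgraph. For $np=O(1)$, an upper bound on the overlap was proved by Ganassali, Massouli\'e and Lelarge \cite{GML21}.

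The original proof of Theorem~\ref{thm-main} builds on \cite{DD23a,DD23b} and handles the two parts separately. For (i), it analyzes an algorithm that matches vertices in rounds of decreasing load, using the FKG inequality and orbit-by-orbit tail bounds. For (ii), it reveals part of $\pi^*$ and runs a truncated second moment argument that rests on subgraph enumeration.

More recently, Vassaux \cite{Vas26} gave a different route to the positive result, within a framework for inhomogeneous graphs. A short argument there reduces recovery to a bound on the \emph{self-overlap} of the union graph, and a separate theorem computes the self-overlap of \ER graphs. The impossibility theorem of \cite{Vas26} concerns parent graphs of bounded average degree, so it does not give (ii) for $\alpha<1$.

\medskip
\noindent\textbf{Sources of the ideas.} The picture that we make rigorous is Du's. It appears in \cite[Section 1.2]{Du25} as a heuristic, together with the idea of bounding the partition function from below by the matchings that are correct on a given set. Lemma~\ref{lem-load} is a form of the known variational description of loads \cite{Haj90,AS16,Du25}. The decomposition into edge orbits, the trace formula in Lemma~\ref{lem-upper}, and the observation that the dangerous orbits are those lying entirely in the intersection graph are due to \cite{WXY23}. That paper also studies the incidences between such orbits and vertex cycles. Weighing the cost of orbits against the number of permutations with given cycles is the basis of \cite{DD23b}, and Lemma~\ref{lem-symmetry} is close in spirit to the self-overlap bound of \cite{Vas26}. Lemma~\ref{lem-lower} is an instance of the planting trick \cite{AC08}, which was applied to planted subgraphs in \cite{MNSSZ23}. The use of two posterior samples in Section~\ref{subsec-negative} is the standard Nishimori identity; see \cite{VM25} for a Bayesian treatment of alignment.

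What we add is Lemma~\ref{lem-symmetry}, which counts orbits regardless of their lengths, and the weighted first moment that combines it with the ingredients above.

\subsection{Intuitions and proof overview}

Let $\cH$ be the graph of edges common to $G_1$ and $G_2^*$. Consider a matching that agrees with $\pi^*$ on a set $U$. Every edge of $\cH$ inside $U$ contributes a factor $1/p$ to its likelihood, and every vertex of $U$ costs a factor of about $n$ in the number of such matchings. The posterior weight of $U$ should therefore be proportional to
\[
n^{f(U)}=p^{-|\cE(U)|}\,n^{-|U|}\,,
\]
where $\cE(U)$ is the set of edges of $\cH$ inside $U$. The maximizer of $f$ is the set of vertices whose load exceeds roughly $\alpha^{-1}$.

We show that a posterior sample is correct on a near-maximizer of $f$ (Proposition~\ref{prop-main}). It is then correct on almost all vertices of high load, which gives (i). It is also wrong on almost all vertices of low load, and by Cauchy--Schwarz so is every estimator, which gives (ii).

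Errors of order $o(n)$ in $f$ are harmless, so we may discard any factor $\exp(O(n))$, such as the number of subsets of $[n]$. One obstacle remains. A wrong matching $\pi^*\circ\sigma$ gains likelihood whenever an entire orbit of $\sigma$ on pairs lies in $\cH$. We remove this gain by dividing by $n$ for each such orbit. We can afford to multiply by $n$ for each cycle of $\sigma$, because the average of $n^{\#\text{cycles}}$ over $\Sn$ is at most $4^n$. It then suffices to know that these orbits never outnumber the nontrivial cycles by more than $O(n/\log n)$, which is Lemma~\ref{lem-symmetry}.

Section~\ref{sec-prelim} contains the facts on loads and orbits. Section~\ref{sec-results} deduces both parts of the theorem from Proposition~\ref{prop-main}, and Section~\ref{sec-posterior} proves that proposition.

\subsection{Notations}

We assume throughout that $n\ge\lambda^2$ and $p<1$, which holds for large $n$. Logarithms are natural, and $x_+=\max\{x,0\}$.

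\begin{itemize}
\item \emph{Pairs.} A pair $e$ is a two-element subset of $[n]$, and graphs are identified with sets of pairs. Put $X_e=\one\{e\in G_1\}$ and $Y_e=\one\{\pi^*(e)\in G_2\}$. The vectors $(X_e,Y_e)$ are i.i.d.

\item \emph{Intersection graphs.} For $\pi\in\Sn$, let $\cH_\pi=\{e\in G_1:\pi(e)\in G_2\}$. Then $\cH=\cH_{\pi^*}$ has law $\mathbf G(n,r)$, where $r=ps^2=\lambda/n$.

\item \emph{The edge-vertex function.} Let $\alpha_n=\log(1/p)/\log n$, so that $\alpha_n\to\alpha$. As above, $f(U)=\alpha_n|\cE(U)|-|U|$. We write $f^*=\max_{U\subset[n]}f(U)$.

\item \emph{Likelihoods.} Let $\nu$ be the Bernoulli$(ps)$ law, and put
\[
\kappa(x,y)=\frac{\PP[X_e=x,Y_e=y]}{\nu(x)\nu(y)}\,,\qquad
L(\pi)=\prod_e\kappa\big(\one\{e\in G_1\},\one\{\pi(e)\in G_2\}\big)\,.
\]
The function $\kappa$ is symmetric and $\kappa(1,1)=1/p$. Given $\pi^*=\pi$, the observation $(G_1,G_2)$ has density $L(\pi)$ with respect to the law $\cQ$ of two independent $\mathbf G(n,ps)$ graphs.

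\item \emph{The posterior.} Let $Z=\frac1{n!}\sum_\pi L(\pi)$, which is almost surely positive. The posterior gives mass $L(\pi)/(n!\,Z)$ to $\pi$. We let $\pi'$ be a sample from it, drawn with fresh randomness. Thus $\pi^*$ and $\pi'$ are i.i.d.\ given $(G_1,G_2)$. Their agreement set is $A=\{i:\pi'(i)=\pi^*(i)\}$.
\end{itemize}

\section{Preliminaries}\label{sec-prelim}

\subsection{Balanced load}

An \emph{allocation} on a finite graph splits each edge $\{i,j\}$ into nonnegative shares $\theta(i\to j)$ and $\theta(j\to i)$ that sum to $1$. The \emph{load} of $j$ is $\partial\theta(j)=\sum_{i\sim j}\theta(i\to j)$. The allocation is \emph{balanced} if $\theta(i\to j)=0$ whenever $\partial\theta(i)<\partial\theta(j)$. Balanced allocations exist, and they all give the same loads \cite{Haj90}. We write $\partial\theta_\pi$ for these loads in $\cH_\pi$, and $\partial\theta$ for those in $\cH$.

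\begin{lemma}\label{lem-load}
For every $U\subset[n]$,
\[
f^*-f(U)\ge\sum_{i\notin U}\big(\alpha_n\partial\theta(i)-1\big)_++\sum_{i\in U}\big(1-\alpha_n\partial\theta(i)\big)_+\,.
\]
\end{lemma}

\begin{proof}
Both shares of an edge inside $U$ go to $U$, so $|\cE(U)|\le\sum_{i\in U}\partial\theta(i)$. Equality holds for $U^*=\{i:\alpha_n\partial\theta(i)>1\}$, since by balance $U^*$ receives no share of an edge leaving it. Hence
\[
f(U)\le\sum_{i\in U}\big(\alpha_n\partial\theta(i)-1\big)\,,\qquad f^*\ge f(U^*)=\sum_{i\in[n]}\big(\alpha_n\partial\theta(i)-1\big)_+\,.
\]
Subtracting gives the claim.
\end{proof}

\subsection{The limiting load distribution}

The measure $\mu_\lambda$ is defined by the following result of Anantharam and Salez, which we apply to $\cH\sim\mathbf G(n,\lambda/n)$.

\begin{proposition}[{\cite[Theorem 1]{AS16}}]\label{prop-AS}
There is a probability measure $\mu_\lambda$ on $[0,\infty)$, depending only on $\lambda$, such that $\frac1n\#\{i:\partial\theta(i)>x\}\to F_\lambda(x)$ in probability whenever $x$ is not an atom of $\mu_\lambda$.
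\end{proposition}

\subsection{The orbit decomposition}\label{subsec-orbit}

For $\sigma\in\Sn$, let $\Fix\sigma$ be its set of fixed points and $\cyc(\sigma)$ its number of cycles, including fixed points. Let $c(\sigma)=\cyc(\sigma)-|\Fix\sigma|$ be the number of \emph{nontrivial} cycles. We use the classical identity
\begin{equation}\label{eq-stirling}
\sum_{\sigma\in\Sn}x^{\cyc(\sigma)}=x(x+1)\cdots(x+n-1)\,.
\end{equation}

The permutation $\sigma$ also acts on pairs, and we reserve the word \emph{orbit} for this action. An orbit \emph{meets} a cycle if one of its pairs has an endpoint in that cycle. There are three types of pairs $\{i,j\}$, and the type is constant along each orbit.
\begin{itemize}
\item \emph{Fixed}: $i,j\in\Fix\sigma$. Such a pair is an orbit by itself.
\item \emph{Special}: some power $\sigma^m$ exchanges $i$ and $j$. The length $k$ of the cycle of $i$ then divides $2m$ but not $m$, so $j=\sigma^{k/2}(i)$. Thus each vertex lies in at most one special pair, and there are at most $n/2$ special orbits.
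\item \emph{Regular}: all other pairs. If $O$ is the orbit of such a pair, then $\sigma^{|O|}$ preserves $\{i,j\}$ without exchanging $i$ and $j$, so it fixes both. Therefore
\begin{equation}\label{eq-length}
|O|\ge2\,,\qquad\text{and}\qquad|O|\ge|C|\ \text{ for every cycle $C$ that $O$ meets.}
\end{equation}
\end{itemize}

Call an orbit \emph{full} if it is regular and contained in $\cH$, and let $b(\sigma)$ be the number of full orbits. Define
\[
D=\max_{\sigma\in\Sn}\big(b(\sigma)-c(\sigma)\big)\,.
\]
The identity permutation shows that $D\ge0$.

\begin{lemma}\label{lem-symmetry}
We have $\E[D]\le2\lambda n/\log n$.
\end{lemma}

\begin{proof}
Let $w(\sigma)=\sum_{O\text{ full}}(|O|-1)$, and suppose that $\sigma$ attains the maximum $D$. We claim that any $m$ nontrivial cycles of $\sigma$ together meet at least $m$ full orbits. Otherwise, redefine $\sigma$ to be the identity on these cycles. This lowers $c$ by $m$. It lowers $b$ by less than $m$, because a full orbit that meets none of these cycles remains a full orbit. So $b-c$ increases, a contradiction.

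By Hall's theorem, we can assign to the nontrivial cycles $C$ distinct full orbits $O_C$ such that $O_C$ meets $C$. Exactly $D$ full orbits are left over. By \eqref{eq-length},
\[
w(\sigma)\ge\sum_C(|C|-1)+D=n-\cyc(\sigma)+D\,.
\]
Since $r<1$, it follows that
\begin{equation}\label{eq-D}
r^{-D}\le\sum_{\sigma\in\Sn}r^{\,n-\cyc(\sigma)}\,r^{-w(\sigma)}\,.
\end{equation}
Now fix any $\sigma$. Its regular orbits $O$ are full independently, with probabilities $r^{|O|}$, so
\[
\E\big[r^{-w(\sigma)}\big]\le\prod_{O\text{ regular}}\big(1+r^{|O|}r^{1-|O|}\big)\le(1+r)^{\binom n2}\le\exp(\lambda n/2)\,.
\]
By \eqref{eq-stirling} with $x=1/r$, we also have $\sum_\sigma r^{\,n-\cyc(\sigma)}=\prod_{j=0}^{n-1}(1+jr)\le\exp(\lambda n/2)$. Thus \eqref{eq-D} gives $\E[r^{-D}]\le\exp(\lambda n)$, and Jensen's inequality gives $\E[D]\log(1/r)\le\lambda n$. Finally, $\log(1/r)\ge\frac12\log n$ because $n\ge\lambda^2$.
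\end{proof}

\section{Proof of the positive and negative results}\label{sec-results}

Both parts of Theorem~\ref{thm-main} rest on the following estimate for the agreement set $A$ of $\pi'$ and $\pi^*$. It is proved in Section~\ref{sec-posterior}.

\begin{proposition}\label{prop-main}
We have $\E[f^*-f(A)]\le6\lambda n/\log n$.
\end{proposition}

Choose $0<\eta<\min\{\varepsilon,1\}$ such that neither $\alpha^{-1}+\eta$ nor $\alpha^{-1}-\eta$ is an atom of $\mu_\lambda$, and set
\[
\Uh=\{i:\partial\theta(i)>\alpha^{-1}+\eta\}\,,\qquad\Ul=\{i:\partial\theta(i)\le\alpha^{-1}-\eta\}\,.
\]
Since $\alpha_n\to\alpha$, for large $n$ we have $\alpha_n\partial\theta-1\ge\alpha\eta/2$ on $\Uh$ and $1-\alpha_n\partial\theta\ge\alpha\eta/2$ on $\Ul$. Lemma~\ref{lem-load} and Proposition~\ref{prop-main} therefore give
\begin{equation}\label{eq-heavy-light}
\E|\Uh\setminus A|+\E|\Ul\cap A|\le\frac{12\lambda n}{\alpha\eta\log n}=o(n)\,.
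\end{equation}

\subsection{The positive result}

\begin{proof}[Proof of Theorem~\ref{thm-main}-(i) assuming Proposition~\ref{prop-main}]
We have $\ov(\pi',\pi^*)=|A|\ge|\Uh|-|\Uh\setminus A|$. By Proposition~\ref{prop-AS}, $|\Uh|/n$ converges in probability to $F_\lambda(\alpha^{-1}+\eta)\ge F_\lambda(\alpha^{-1}+\varepsilon)$. By \eqref{eq-heavy-light}, $|\Uh\setminus A|/n\to0$ in probability. So the randomized estimator $\pi'$ reaches the overlap in (i) with probability tending to $1$. For a deterministic estimator, let $\widetilde\pi$ maximize the conditional probability of reaching this overlap given $(G_1,G_2)$. It succeeds with at least the same probability as $\pi'$.
\end{proof}

\subsection{The negative result}\label{subsec-negative}

\begin{proof}[Proof of Theorem~\ref{thm-main}-(ii) assuming Proposition~\ref{prop-main}]
Given an estimator $\widehat\pi$, define for $\pi\in\Sn$
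\[
T(\pi)=\big\{i:\widehat\pi(i)=\pi(i)\text{ and }\partial\theta_\pi(i)\le\alpha^{-1}-\eta\big\}\,.
\]
This set is a function of $(\pi,G_1,G_2)$, so $T(\pi^*)$ and $T(\pi')$ are i.i.d.\ given $(G_1,G_2)$. Moreover, $T(\pi^*)\cap T(\pi')\subset\Ul\cap A$. Put $q_i=\PP[i\in T(\pi^*)\mid G_1,G_2]$. By Cauchy--Schwarz and \eqref{eq-heavy-light},
\[
\big(\E|T(\pi^*)|\big)^2=\Big(\sum_i\E[q_i]\Big)^2\le n\sum_i\E[q_i^2]=n\,\E|T(\pi^*)\cap T(\pi')|=o(n^2)\,.
\]
Hence $|T(\pi^*)|/n\to0$ in probability. Now $\ov(\widehat\pi,\pi^*)\le|T(\pi^*)|+(n-|\Ul|)$. By Proposition~\ref{prop-AS}, $(n-|\Ul|)/n$ converges in probability to $F_\lambda(\alpha^{-1}-\eta)\le F_\lambda(\alpha^{-1}-\varepsilon)$. This proves (ii).
\end{proof}

\section{Proof of the posterior estimate}\label{sec-posterior}

We need a lower bound on the denominator $Z$ of the posterior and an upper bound on its numerator. For the latter, we write matchings as $\pi^*\circ\sigma$ and set
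\[
W_\sigma=L(\pi^*\circ\sigma)\,p^{|\cE(\Fix\sigma)|}\,n^{-b(\sigma)}\,.
\]

\begin{lemma}\label{lem-lower}
We have $\E[n^{f^*}/Z]\le2^n\exp(\lambda n/2)$.
\end{lemma}

\begin{lemma}\label{lem-upper}
For every $\sigma\in\Sn$, we have $\E[W_\sigma]\le2^{n/2}\exp(\lambda n/2)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop-main} assuming Lemmas~\ref{lem-lower} and~\ref{lem-upper}]
Let $W=\frac1{n!}\sum_\sigma n^{\cyc(\sigma)}W_\sigma$. By \eqref{eq-stirling}, $\frac1{n!}\sum_\sigma n^{\cyc(\sigma)}=\binom{2n-1}{n}\le4^n$. Hence Lemma~\ref{lem-upper} gives
\begin{equation}\label{eq-W}
\E[W]\le2^{5n/2}\exp(\lambda n/2)\,.
\end{equation}
If $\pi'=\pi^*\circ\sigma$, then $A=\Fix\sigma$. Also $|\Fix\sigma|=\cyc(\sigma)-c(\sigma)\le\cyc(\sigma)-b(\sigma)+D$. Therefore
\[
\E\big[n^{f^*-f(A)}\,\big|\,\pi^*,G_1,G_2\big]
=\frac{n^{f^*}}{Z}\cdot\frac1{n!}\sum_\sigma L(\pi^*\circ\sigma)\,p^{|\cE(\Fix\sigma)|}\,n^{|\Fix\sigma|}
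\le\frac{n^{f^*}}{Z}\cdot n^D\cdot W\,.
\]
Take logarithms and then expectations. By Jensen's inequality, Lemma~\ref{lem-lower}, Lemma~\ref{lem-symmetry} and \eqref{eq-W},
\begin{align*}
\E[f^*-f(A)]\log n&\le\log\E[n^{f^*}/Z]+\E[D]\log n+\log\E[W]\\
&\le\big(3\lambda+\tfrac72\log2\big)n\le6\lambda n\,.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Lemma~\ref{lem-lower}}

\begin{proof}
Fix $U\subset[n]$ and an injection $\tau:U\to[n]$. Let $Z_\tau$ be the average of $L(\pi)$ over the $(n-|U|)!$ permutations $\pi$ that extend $\tau$. Then
\[
Z\ge\frac{(n-|U|)!}{n!}\,Z_\tau\ge n^{-|U|}Z_\tau\,.
\]
Let $N_\tau$ be the number of pairs $e\subset U$ with $e\in G_1$ and $\tau(e)\in G_2$. Conditionally on $\pi^*|_U=\tau$, we have $|\cE(U)|=N_\tau$, and $(G_1,G_2)$ has density $Z_\tau$ with respect to $\cQ$. Under $\cQ$, the variable $N_\tau$ is binomial with parameters $\binom{|U|}2$ and $p^2s^2$. Hence
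\[
\E\Big[\frac{n^{f(U)}}Z\,\Big|\,\pi^*|_U=\tau\Big]
\le\E\Big[\frac{p^{-N_\tau}}{Z_\tau}\,\Big|\,\pi^*|_U=\tau\Big]
\le\E_{\cQ}\big[p^{-N_\tau}\big]\le(1+ps^2)^{\binom n2}\le\exp(\lambda n/2)\,.
\]
Average over $\tau$, and use $n^{f^*}\le\sum_Un^{f(U)}$, where the sum has $2^n$ terms.
\end{proof}

\subsection{Proof of Lemma~\ref{lem-upper}}

\begin{proof}
For an orbit $O$ of $\sigma$, put $L_O=\prod_{e\in O}\kappa(X_e,Y_{\sigma(e)})$. Then
\[
W_\sigma=\prod_OL_O\,z_O^{\one\{O\subset\cH\}}\,,\qquad\text{where}\qquad
z_O=\begin{cases}p&\text{if $O$ is fixed,}\\1&\text{if $O$ is special,}\\1/n&\text{if $O$ is regular.}\end{cases}
\]
The factor of $O$ depends only on $(X_e,Y_e)_{e\in O}$, so the factors are independent.

Let $M(x,y)=\kappa(x,y)\nu(y)=\PP[Y_e=y\mid X_e=x]$. This is a $2\times2$ stochastic matrix, so its eigenvalues are $1$ and
\[
\rho=M(1,1)-M(0,1)=s-\frac{ps(1-s)}{1-ps}=\frac{s(1-p)}{1-ps}\in[0,s]\,.
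\]
Let $k=|O|$, and list the pairs of $O$ in cyclic order with indices modulo $k$. By the symmetry of $\kappa$,
\begin{align*}
\E[L_O]&=\sum_{x,y\in\{0,1\}^k}\prod_{j=1}^k\nu(x_j)\nu(y_j)\kappa(x_j,y_j)\,\kappa(x_j,y_{j+1})\\
&=\sum_{x,y\in\{0,1\}^k}\prod_{j=1}^kM(y_j,x_j)M(x_j,y_{j+1})=\operatorname{tr}M^{2k}=1+\rho^{2k}\,.
\end{align*}
The event $O\subset\cH$ has probability $(ps^2)^k$, and on it $L_O=p^{-k}$. It therefore contributes exactly $s^{2k}$ to $\E[L_O]$, and so
\[
\E\big[L_O\,z_O^{\one\{O\subset\cH\}}\big]=1+\rho^{2k}-s^{2k}+z_Os^{2k}\le1+z_Os^2\,.
\]
The right side is at most $1+\lambda/n$ for a fixed or regular orbit, and there are at most $\binom n2$ of these. It is at most $2$ for a special orbit, and there are at most $n/2$ of those. Multiplying the bounds proves the lemma, and completes the proof of Theorem~\ref{thm-main}.
\end{proof}

\end{document}
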